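\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand\Z{\mathbb{Z}}
\newcommand\cS{\mathcal{S}}
\newcommand\cN{\mathcal{N}}
\newcommand\del{\partial}
\newcommand\pr{\mathrm{pr}}
\newcommand\Id{\mathrm{Id}}
\newcommand{\lra}[1]{\stackrel{#1}{\longrightarrow}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title{The smooth structure set of $S^p \times S^q$\\ from the signature of a fibre%
\footnote{Keywords and phrases: structure set, homotopy inertia group, product of spheres, signature. Mathematics Subject Classification: 57R55, 57R65, 57R67.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Crowley's calculation of the smooth structure set of $S^p\times S^q$ for all $p,q\geq 2$ with $p+q\geq 5$. The main task is to decide which homotopy spheres fix a given structure $f\colon N\to S^p\times S^q$. We do this with normal invariants of $N\times[0,1]$ which are supported near a single fibre of a map from $N$ to a sphere. Their surgery obstructions can be read off from the signature of that fibre. Only smooth surgery and the simply-connected obstruction groups are used.
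\end{abstract}

\section{Introduction}

All manifolds are smooth, compact and oriented, and equivalences preserve orientations. Let $M$ be closed and simply-connected, of dimension $n\geq5$. Its structure set $\cS(M)$ consists of the classes $[N,f]$ of homotopy equivalences $f\colon N\to M$, taken up to homotopy and diffeomorphism of the source. The group $\Theta_n$ of homotopy spheres acts by $\Sigma\cdot[N,f]=[\Sigma\sharp N,f]$. With base point $[M,\Id]$, the structure set lies in the surgery exact sequence
\begin{equation}\label{ses}
\cN(M\times I)\lra{\theta}L_{n+1}\lra{}\cS(M)\lra{\eta}\cN(M)\lra{\theta}L_n .
\end{equation}
Here $I=[0,1]$, the normal invariant sets are $\cN(M)=[M,G/O]$ and $\cN(M\times I)=[M,\Omega(G/O)]$, and $L_m=\Z,0,\Z_2,0$ for $m\equiv0,1,2,3$ mod $4$.

For spheres, (\ref{ses}) is the Kervaire--Milnor sequence \cite{KM,Le}. Let $K_m$ be the kernel of $\theta\colon\pi_m(G/O)\to L_m$. For $m\geq5$ we then have exact sequences of groups
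\begin{equation}\label{km}
\pi_m(G/O)\lra{\theta}L_m\lra{\omega}bP_m\to0,
\qquad
0\to bP_{m+1}\to\Theta_m\lra{\eta}K_m\to0 .
\end{equation}
Define $t_{4k}>0$ by $\theta(\pi_{4k}(G/O))=t_{4k}\Z$, and put $t_m=0$ if $4\nmid m$. Thus $t_{4k}=|bP_{4k}|$ for $k>1$, while $t_4=2$ by Rochlin's theorem. The group $K_{4k}$ is finite: it is $\Theta_{4k}$ for $k>1$ and zero for $k=1$. Choose a splitting
\[ \tau_{4k}\times\phi_{4k}\colon\pi_{4k}(G/O)\cong K_{4k}\times\Z . \]
Whatever the choice, $\phi_{4k}$ has kernel $K_{4k}$ and $\theta=\pm t_{4k}\phi_{4k}$.

From now on $M=S^p\times S^q$, with $p,q\geq2$ and $n=p+q\geq5$. When $n$ is odd we order the factors so that $q$ is even. Write $\pr_1,\pr_2$ for the projections, $i\colon S^p\vee S^q\to M$ for the inclusion and $c\colon M\to S^n$ for the collapse. As we recall in Section \ref{proofs}, each element of $\cN(M)$ has a unique expression
\[ (u,v,w):=\pr_1^*u+\pr_2^*v+c^*w,\qquad u\in\pi_p(G/O),\ v\in\pi_q(G/O),\ w\in\pi_n(G/O), \]
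and $i^*(u,v,w)=(u,v)$. The two phenomena of the general calculation already appear in dimensions $7$ and $8$, where $\pi_3(G/O)=0$ and $\pi_4(G/O)\cong\Z$.

\begin{Theorem}[Crowley]\label{examples}
\begin{enumerate}
\item The fibre of $i^*\eta\colon\cS(S^3\times S^4)\to\Z$ over $v$ is a single $\Theta_7$-orbit. It has $28$ elements if $7\mid v$ and $4$ elements otherwise.
\item The fibre of $i^*\eta\colon\cS(S^4\times S^4)\to\Z\times\Z$ over $(u,v)$ is a free orbit of $\Theta_8\cong\Z_2$ if $7\mid uv$, and is empty otherwise.
\end{enumerate}
\end{Theorem}

For general $p$ and $q$, define $\langle u,v\rangle\in L_n$ and $\del(u,v)\in bP_n$ by
\[
\langle u,v\rangle=\begin{cases}8\,\theta(u)\,\theta(v)&\text{if $4\mid p$ and $4\mid q$,}\\ 0&\text{otherwise,}\end{cases}
\qquad\quad \del(u,v)=\omega\langle u,v\rangle .
\]
In \cite{C}, $t_m$ and $\del$ are defined through the forgetful map $\pi_m(G/O)\to\pi_m(G/Top)=L_m$. That map is $\theta$, so the definitions agree.

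\begin{Theorem}[{\cite[Theorem 1.5]{C}}]\label{main1}
The non-empty fibres of $i^*\eta$ are the orbits of $\Theta_n$, and the following sequence of pointed sets is exact:
\[ 0\to\Theta_n\lra{}\cS(S^p\times S^q)\lra{i^*\eta}\pi_p(G/O)\times\pi_q(G/O)\lra{\del}8\,t_p\,t_q\cdot bP_n\to0 . \]
\end{Theorem}

Suppose that $\eta[N,f]=(u,v,w)$. Put $\bar\eta[N,f]=(\tau_n(w),u,v)$ if $4\mid n$, and $\bar\eta[N,f]=(w,u,v)$ otherwise. If $(p,q)=(4j-1,4k)$, put $d[N,f]=\phi_{4k}(v)$. By Theorem \ref{main1}, $d$ takes every integer value.

\begin{Theorem}[{\cite[Theorem 1.6]{C}}]\label{main2}
\begin{enumerate}
\item If $(p,q)=(4j-1,4k)$, the stabiliser of $[N,f]$ in $\Theta_n$ is
\[ 8\,d[N,f]\,t_{4j}\,t_{4k}\cdot bP_{4(j+k)} . \]
For all other $(p,q)$, the group $\Theta_n$ acts freely on $\cS(S^p\times S^q)$.
\item The non-empty fibres of $\bar\eta$ are the orbits of $bP_{n+1}$. With $K_n=\Theta_n/bP_{n+1}$, the following sequence of pointed sets is exact:
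\[ 0\to bP_{n+1}\to\cS(S^p\times S^q)\lra{\bar\eta}K_n\times\pi_p(G/O)\times\pi_q(G/O)\lra{0\times\del}8\,t_p\,t_q\cdot bP_n\to0 . \]
\item Every stabiliser has odd order.
\end{enumerate}
\end{Theorem}

After a discussion of earlier work, we deduce Theorem \ref{examples} from the general theorems in Section \ref{low}. Section \ref{prelim} states the classical facts we need and proves Lemma \ref{key}, on which the simplification rests. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{proofs}, apart from the arithmetic of Theorem \ref{main2}(3), which is in Section \ref{order}.

\subsection{Earlier work}

The theorems above are Crowley's, and he used them to show that (\ref{ses}) cannot in general be made an exact sequence of groups. What we offer is a shorter route to the stabilisers, which take up most of his proof.

Both proofs begin by reducing the stabiliser of $[N,f]$ to the image of $\theta$ on $\cN(N\times I)$; see \cite[Lemma 3.7]{C}, and also Brumfiel's study of homotopy inertia groups \cite{Bru}. The difficulty is that $N$ is not known to be a product. Crowley meets it by transporting the problem to a product. He glues the ends of $N\times I$ and compares obstructions using Shaneson's splitting for the fundamental group $\Z$. He then passes to $M\times S^1$ by the composition formula for normal invariants. Finally he computes the topological surgery obstruction map of $S^p\times S^q\times S^1$ from Ranicki's product formula, remarking that this could also be done smoothly.

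We stay on $N\times I$. A smooth map $N\to S^a$ is already a product near a regular fibre, and normal invariants pulled back along it can be concentrated there. This observation replaces all the steps just listed. We also do without the theorem of De Sapio and Schultz on the inertia group of $S^p\times S^q$, which \cite{C} quotes. Our determination of the image of $\eta$ follows \cite[Lemma 4.1]{C}, with multiplicativity of the signature and its classical mod $2$ analogue in place of Ranicki's formula. The arithmetic is that of \cite[\S5]{C}.

Studying a homotopy equivalence through the signatures of transverse inverse images is Sullivan's method; see \cite[\S13B]{Wa}. For actual products such as $S^7\times\mathbb{CP}^2$, multiplying a surgery problem by a manifold of non-zero signature is a known source of inertia. See Browder \cite[pp.~38--39]{Br1} and Belegradek, Kwasik and Schultz \cite[\S11]{BKS}. Lemma \ref{key} is a local form of that idea. Recently Biswas \cite{Bi} has constructed explicit representatives of $\cS(M)/\Theta_n$ for three families of products of spheres, relying in part on \cite{C}.

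\section{The examples $S^3\times S^4$ and $S^4\times S^4$}\label{low}

\begin{proof}[Proof of Theorem \ref{examples}]
We have $\Theta_7=bP_8\cong\Z_{28}$ and $8\,t_4\,t_4=32$. Apply Theorems \ref{main1} and \ref{main2}. For $S^3\times S^4$ the map $\del$ vanishes, and the stabiliser over $v$ is $32v\cdot\Z_{28}$. This is trivial if $7\mid v$ and has order $7$ otherwise. For $S^4\times S^4$ the action is free, and $\del(u,v)=32uv\in\Z_{28}$ vanishes exactly when $7\mid uv$.
\end{proof}

The proof below explains the number $32v$ as follows. For a structure $f\colon N\to S^3\times S^4$ over $v$, a transverse inverse image $V=f^{-1}(\{y\}\times S^4)$ has signature $\pm16v$. It has a neighbourhood $D^4\times V$ in $N\times I$. Replace the factor $D^4$ by a punctured spin $4$-manifold of signature $16$. The result is a normal bordism from $N$ to itself with obstruction $\pm16\cdot16v/8=\pm32v$.

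\section{Preliminaries from surgery}\label{prelim}

For a closed manifold $V$, let $\chi(V)$ be the Euler characteristic and $\sigma(V)$ the signature, which is zero unless $4\mid\dim V$. The signature is multiplicative, and Poincar\'e duality gives $\chi(V)\equiv\sigma(V)$ mod $2$. We use the following standard facts.

\medskip\noindent
\textbf{Normal invariants} \cite[Chapter 2]{MM}. For any manifold $X$, consider degree one normal maps to $X$ which are diffeomorphisms on the boundary. Their normal bordism classes form the set $\cN(X)=[(X,\del X),(G/O,*)]$, an abelian group under Whitney sum. A map $x\colon X\to G/O$ gives a vector bundle $\xi^r$ over $X$ and a proper map $s\colon\xi\to\mathbb R^r$ of degree one on each fibre. Once $s$ is transverse to $0$, the normal map of $x$ is the projection $s^{-1}(0)\to X$. This description has three immediate consequences.
\begin{enumerate}
\item[(N1)] Restricting $x$ to a submanifold corresponds to taking the transverse inverse image of that submanifold. The latter operation respects normal bordism, so any representative may be used.
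\item[(N2)] On $X_1\times X_2$, the class $\pr_1^*x_1+\pr_2^*x_2$ corresponds to the product of the two normal maps, since $(s_1\times s_2)^{-1}(0)=s_1^{-1}(0)\times s_2^{-1}(0)$.
\item[(N3)] Over a codimension zero submanifold which $x$ sends to the base point, the normal map can be taken to be the identity. In particular, adding a class pulled back along the collapse $X\to S^{\dim X}$ changes $x$ only on a disc, and corresponds to connected sum of normal maps.
\end{enumerate}

\noindent
\textbf{The obstruction} \cite[II.1, III.5]{Br2}, \cite{RS}. A normal map $h\colon Y\to X^m$ as above has a normal bordism invariant $\theta(h)\in L_m$. It is defined in every dimension and with no connectivity assumption on $X$. It vanishes for diffeomorphisms, and it adds when normal maps are glued along boundary components. If $X$ is closed and $m\equiv0$ mod $4$, then
\begin{equation}\label{sig}
8\,\theta(h)=\sigma(Y)-\sigma(X).
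\end{equation}
If $m\equiv2$ mod $4$, then $\theta$ is the Kervaire invariant. For normal maps $h_1,h_2$ with closed targets $X_1,X_2$ of total dimension $m$, it satisfies
\begin{equation}\label{kerv}
\theta(h_1\times h_2)=\theta(h_1)\,\chi(X_2)+\chi(X_1)\,\theta(h_2)\pmod 2 .
\end{equation}

\noindent
\textbf{Exactness} \cite[II.4]{Br2}, \cite[\S10]{Wa}. For a closed simply-connected manifold $N$ of dimension $n\geq5$, exactness of (\ref{ses}) means the following. The image of $\eta$ is $\theta^{-1}(0)$. An element $l\in L_{n+1}$ acts on $\cS(N)$ by connected sum with $\omega(l)$, and the orbits are the non-empty fibres of $\eta$. The stabiliser of the base point $[N,\Id]$ in $L_{n+1}$ is the image of the homomorphism $\theta\colon\cN(N\times I)\to L_{n+1}$.

\medskip
A map $g\colon N\to S^a$ induces a homomorphism
\[ g^*\colon\pi_{a+1}(G/O)=[S^a,\Omega(G/O)]\lra{}[N,\Omega(G/O)]=\cN(N\times I). \]

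\begin{Lemma}\label{key}
Let $N$ be a closed $n$-manifold, let $g\colon N\to S^a$ be smooth with $1\leq a\leq n$, and let $V$ be the inverse image of a regular value. For every $x\in\pi_{a+1}(G/O)$,
\[ \theta(g^*x)=\pm\,\sigma(V)\,\theta(x)\ \in\ L_{n+1}. \]
The right side is read as zero unless $4\mid n-a$, in which case $L_{a+1}=L_{n+1}$.
\end{Lemma}

\begin{proof}
Over a small disc $D^a$ about the regular value, $g$ is the projection $D^a\times V\to D^a$. Choose a disc $D^{a+1}$ in the interior of $D^a\times I$. Represent $x$ by a map $S^a\times I\to G/O$ which sends the complement of $D^{a+1}$ to the base point, and let $h_0\colon U_0\to D^{a+1}$ be its normal map over this disc. Capping off $h_0$ with the identity of a disc gives a normal map $h\colon U\to S^{a+1}$ representing $x$.

The map $g^*x=x\circ(g\times\Id_I)$ is constant outside $D^{a+1}\times V\subset N\times I$, and inside it is pulled back from $D^{a+1}$. By (N2) and (N3), its normal map is $h_0\times\Id_V$ extended by an identity map. The closed normal map
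\[ h\times\Id_V\colon U\times V\lra{}S^{a+1}\times V \]
is also $h_0\times\Id_V$ extended by an identity map. Additivity gives $\theta(g^*x)=\pm\theta(h\times\Id_V)$, where the sign depends only on orientation conventions.

If $n+1\equiv0$ mod $4$, then $\theta(h\times\Id_V)=\sigma(U)\sigma(V)/8=\sigma(V)\theta(x)$ by (\ref{sig}). If $n+1\equiv2$ mod $4$, then $\theta(h\times\Id_V)=\chi(V)\theta(x)=\sigma(V)\theta(x)$ by (\ref{kerv}). If $n+1$ is odd, then $L_{n+1}=0$.
\end{proof}

\section{The proofs of Theorems \ref{main1} and \ref{main2}}\label{proofs}

Let $Z$ be either of the connected infinite loop spaces $G/O$ and $\Omega(G/O)$. Consider the Puppe sequence of $S^p\vee S^q\to M\to S^n$ for maps to $Z$. The restriction $i^*$ has the section $(u,v)\mapsto\pr_1^*u+\pr_2^*v$. The same holds for based maps to $\Omega Z$, so $c^*$ is injective. Hence
\begin{equation}\label{split}
\pr_1^*+\pr_2^*+c^*\colon\ \pi_p(Z)\times\pi_q(Z)\times\pi_n(Z)\ \cong\ [M,Z].
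\end{equation}
For $Z=G/O$ these are the coordinates of the introduction. By (N3),
\begin{equation}\label{action}
\eta[N,f]=(u,v,w)\quad\Longrightarrow\quad\eta[\Sigma\sharp N,f]=(u,v,w+\eta(\Sigma)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
Let $\eta[N,f]=(u,v,w)$. By (\ref{action}) and (\ref{km}), any homotopy sphere fixing $[N,f]$ lies in $bP_{n+1}=\omega(L_{n+1})$. Composition with $f$ is a $\Theta_n$-equivariant bijection $\cS(N)\to\cS(M)$ which takes $[N,\Id]$ to $[N,f]$. By exactness for $N$, the stabiliser of $[N,f]$ is therefore the image of the homomorphism
\[ \omega\circ\theta\colon[N,\Omega(G/O)]\lra{}bP_{n+1}. \]
Since $f$ is a homotopy equivalence, (\ref{split}) shows that $[N,\Omega(G/O)]$ is the sum of the images of $g^*$ for the three maps $g=c\circ f$, $\pr_1\circ f$ and $\pr_2\circ f$. We take $c$ and $f$ to be smooth and apply Lemma \ref{key} to each.

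The map $c\circ f$ has degree one, so a regular fibre is a finite set of signature $\pm1$. Its contribution to the stabiliser is $\omega\theta(\pi_{n+1}(G/O))$, which is zero by (\ref{km}).

A regular fibre of $\pr_1\circ f$ is $V=f^{-1}(\{y\}\times S^q)$. By (N1), the normal map $V\to S^q$ represents $v$. So $\sigma(V)=8\,\theta(v)$ if $4\mid q$, and $\sigma(V)=0$ otherwise. The contribution is
\[ \omega\bigl(\sigma(V)\cdot\theta(\pi_{p+1}(G/O))\bigr). \]
As $\sigma(V)$ is even, this vanishes unless $4\mid q$ and $L_{p+1}=\Z$, that is, unless $(p,q)=(4j-1,4k)$. In that case $\sigma(V)=\pm8\,t_{4k}\,d[N,f]$ and $\theta(\pi_{4j}(G/O))=t_{4j}\Z$. The contribution is then $8\,d[N,f]\,t_{4j}\,t_{4k}\cdot bP_{4(j+k)}$.

By symmetry, $\pr_2\circ f$ contributes nothing unless $(p,q)=(4j,4k-1)$. Our ordering of the factors excludes that case.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}(2)]
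Let $U\to S^p$, $V\to S^q$ and $W\to S^n$ be normal maps representing $u$, $v$ and $w$. By (N2) and (N3), the class $(u,v,w)$ is represented by $(U\times V)\sharp W\to M$. The product $U\times V\to M$ has obstruction $\sigma(U)\sigma(V)/8$ if $4\mid n$, by (\ref{sig}). Otherwise its obstruction is zero: either $L_n=0$, or (\ref{kerv}) applies and both spheres have even Euler characteristic. In all cases this obstruction is $\langle u,v\rangle$, so
\[ \theta(u,v,w)=\langle u,v\rangle+\theta(w). \]
Thus $(u,v,w)$ is in the image of $\eta$ if and only if $w$ belongs to
\[ C(u,v)=\{w\in\pi_n(G/O):\theta(w)=-\langle u,v\rangle\}. \]
By (\ref{km}), this set is non-empty exactly when $\del(u,v)=0$, and it is then a coset of $K_n=\eta(\Theta_n)$. So the image of $i^*\eta$ is $\del^{-1}(0)$. By (\ref{action}), $\Theta_n$ fixes $(u,v)$ and moves $w$ transitively through $C(u,v)$. Its subgroup $bP_{n+1}$ is transitive on each fibre of $\eta$. Hence the non-empty fibres of $i^*\eta$ are the $\Theta_n$-orbits.

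If $4\nmid n$, then $C(u,v)=K_n$. If $4\mid n$, then $\tau_n$ maps each coset of $K_n=\ker\phi_n$ bijectively onto $K_n$. In both cases $\bar\eta$ has image $K_n\times\del^{-1}(0)$, and its non-empty fibres are those of $\eta$, namely the $bP_{n+1}$-orbits.

It remains to check the ends of the two sequences. The base point has $d=0$ whenever $d$ is defined, so its stabiliser is trivial by Theorem \ref{main2}(1). Hence $\Theta_n$ and $bP_{n+1}$ inject into $\cS(M)$. By the definition of $t_p$ and $t_q$, the set of values of $\langle u,v\rangle$ is $8\,t_p\,t_q\cdot L_n$. Hence the image of $\del$ is $8\,t_p\,t_q\cdot bP_n$.
\end{proof}

\section{The order of the stabilisers}\label{order}

The order of $bP_{4k}$ is known \cite{KM,Le}. Let $B_k$ be the Bernoulli numbers, indexed so that $B_1=1/6$ and $B_2=1/30$. Let $a_k$ be $1$ for even $k$ and $2$ for odd $k$. Then
\[ t_{4k}=a_k\,2^{2k-2}\,(2^{2k-1}-1)\,\mathrm{Num}(B_k/4k), \]
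where $\mathrm{Num}$ is the numerator in lowest terms. For $k=1$ the formula gives the correct value $t_4=2$. The numerator is odd, because $B_k$ has even denominator by the von Staudt--Clausen theorem.

\begin{proof}[Proof of Theorem \ref{main2}(3)]
The exponent of $2$ in $8\,t_{4j}\,t_{4k}$ is at least
\[ 3+(2j-2)+(2k-2)=2(j+k)-1, \]
and its exponent in $t_{4(j+k)}$ is at most $2(j+k)-1$. So $8\,t_{4j}\,t_{4k}\cdot bP_{4(j+k)}$ has odd order. By Theorem \ref{main2}(1), every non-trivial stabiliser is contained in a group of this form.
\end{proof}

For example, $t_4,t_8,t_{12},t_{16}$ are $2$, $4\cdot7$, $32\cdot31$, $64\cdot127$. For $(j,k)=(1,1)$, $(1,2)$, $(1,3)$ and $(2,2)$, the cyclic group $8\,t_{4j}\,t_{4k}\cdot bP_{4(j+k)}$ therefore has order $7$, $31$, $127$ and $127$ respectively.

\end{document}
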